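\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\bl}{Bl}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
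\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[Blow-ups of random weighted projective spaces]
{Blow-ups of random weighted projective spaces\\ are not Mori Dream Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose $n+1$ weights at random from $\{1,\dots,N\}$, where $n$ is at least a
fixed multiple of $\log N$ and $n/N\to 0$. We prove that the blow-up of the
weighted projective space at the identity point is a Mori Dream Space with
probability $(n/N)^{1+o(1)}$. Likewise, the monomial curve of an
Erd\H{o}s--R\'enyi random numerical semigroup has a non-Noetherian symbolic Rees
algebra with probability tending to $1$. The main step determines the Seshadri
constant at the identity point up to an absolute constant factor, for all but an
exponentially small proportion of weights.
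\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper asks how often the blow-up of a weighted projective space
$\PP(a_0,\dots,a_n)$ over $\CC$, at the identity $p$ of its torus, is a Mori
Dream Space (MDS).

By the work of Hu and Keel \cite{HK}, this is a question about finite generation
of a Cox ring. It is also a case of Cowsik's question in commutative algebra:
the blow-up is a MDS exactly when the ideal of the monomial curve
$(t^{a_0},\dots,t^{a_n})$ has a Noetherian symbolic Rees algebra \cite{Cut}.
Goto, Nishida and Watanabe \cite{GNW} found the first weights for which this
fails, and Castravet and Tevelev \cite{CT} deduced from their examples that
$\overline{M}_{0,n}$ is not a MDS for large $n$.

Many more weighted projective planes with this behavior are now known; see for
instance \cite{GK,GAGK,Kur} and the survey \cite{Cas}. In higher dimensions,
examples were constructed by Gonz\'alez and Karu \cite{GK17} and by He
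\cite{He}. All of them come from weights of a special shape, for which one can
write down an extremal curve on the blow-up and so find its nef cone. For
typical weights the nef cone is hard to locate. Ambro and Ito \cite{AI} compute
its slope from the lattice width, but only up to a factor of $n$. To our
knowledge, it has not been known in any range of dimensions whether the failure
of finite generation is the exception or the rule.

\medskip

We show that it is the rule once $n$ is large compared with the logarithm of the
weights and small compared with the weights themselves. We also find the
exponent with which the exceptions occur. Weights are not required to be
well-formed, and all logarithms are natural. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $n$ and $N$
be positive integers such that
\begin{enumerate}[label={\rm(\roman*)}]
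\item $n\geq c\log N$,
\item $q:=(n+1)/N\leq 1/3$.
\end{enumerate}
Let $\delta(n,N)$ be the proportion of $(a_0,\dots,a_n)\in\{1,\dots,N\}^{n+1}$
for which $\bl_p\PP(a_0,\dots,a_n)$ is a MDS. Then
\[
\frac q2\;\leq\;\delta(n,N)\;\leq\; q\exp\bigl(c\,(\log 1/q)^{2/3}\bigr).
\]
In particular, $\delta(n,N)=(n/N)^{1+o(1)}$ as $n/N\to 0$.
\end{theorem}

The lower bound counts only the tuples in which some weight equals $1$. So, up
to a factor $q^{o(1)}$, Mori Dream Spaces are no more frequent than these
trivial cases.

\begin{example}
Let $N\to\infty$. For $n=\lfloor\sqrt N\rfloor$, the proportion of weights
giving a MDS is $N^{-1/2+o(1)}$. For $n=\lceil c\log N\rceil$ it is
$N^{-1+o(1)}$.
\end{example}

Finite generation depends only on the numerical semigroup generated by the
weights (Lemma \ref{redundant}). There is a standard model of a random numerical
semigroup, the Erd\H{o}s--R\'enyi model of De Loera, O'Neill and Wilburne
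\cite{DOW}; see also \cite{KMS}. In this model Cowsik's question almost always
has a negative answer.

\begin{theorem}\label{ER}
There is an absolute constant $c$ with the following property. Let
$0<q\leq 1/3$, and let $\cA$ contain each positive integer independently with
probability $q$. Let $\delta(q)$ be the probability that the monomial curve of
the semigroup generated by $\cA$ has a Noetherian symbolic Rees algebra. Then
\[
q\;\leq\;\delta(q)\;\leq\; q\exp\bigl(c\,(\log 1/q)^{2/3}\bigr).
\]
\end{theorem}

Both theorems rest on an estimate of the nef cone which does not require knowing
an extremal curve. Suppose the weights have greatest common divisor $1$, and let
$H$ be the class of $\cO(1)$. The nef cone of the blow-up is determined by the
Seshadri constant $\varepsilon(H,p)$, which is at most
$(H^n)^{1/n}=(a_0\cdots a_n)^{-1/n}$. For $n=2$, the question whether equality
holds is closely tied to Nagata's conjecture \cite{CK}. We prove that for almost
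all weights the upper bound is correct up to a factor independent of the
dimension. No relation between $n$ and $N$ is needed here.

\begin{theorem}\label{seshadri}
Let $n\geq 2$ and $N\geq 1$. For all but a proportion $9n(6/7)^n$ of the tuples
$(a_0,\dots,a_n)\in\{1,\dots,N\}^{n+1}$, the weights have greatest common
divisor $1$ and
\[
\frac{1}{1000}\,(a_0\cdots a_n)^{-1/n}\;\leq\;\varepsilon(H,p)\;\leq\;
(a_0\cdots a_n)^{-1/n}.
\]
\end{theorem}

The construction of \cite{He} adjoins weights which lie in the semigroup
generated by the given ones. Theorem \ref{seshadri} describes what usually
happens when one adjoins a \emph{gap}, that is, a positive integer outside the
semigroup. This gives a result in fixed dimension.

\begin{corollary}\label{gaps}
Let $n\geq 2$ and $N\geq 100^n$. For all but a proportion $9n(6/7)^n$ of the
tuples $(a_0,\dots,a_n)\in\{1,\dots,N\}^{n+1}$, the semigroup generated by
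$a_0,\dots,a_n$ has a finite nonempty set of gaps, and
$\bl_p\PP(a_0,\dots,a_n,d)$ is a MDS for at most a proportion $10^4/n$ of the
gaps $d$.
\end{corollary}

Section \ref{criterion} shows that a gap which is at least $1/\varepsilon(H,p)$
produces a nef divisor that is not semiample. The remaining task is to show that
such gaps are typical. In Section \ref{interpolation} we prove that a random
congruence class of lattice points in a small box lies on no hypersurface of low
degree. Section \ref{nef} turns this into a bound on the nef cone and proves
Theorem \ref{seshadri}. Theorems \ref{main} and \ref{ER} are proved in Section
\ref{random}. In Section \ref{comparison} we compare our results with the earlier
examples and state what is left open. Section \ref{application} proves Corollary
\ref{gaps}.

\section{Blow-ups of weighted projective spaces}\label{criterion}

\begin{notation}
Let $\ba=(a_0,\dots,a_n)$ be a tuple of positive integers with greatest common
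divisor $1$. (Removing a common factor does not change the weighted projective
space.)
\begin{itemize}[leftmargin=*,label={$\cdot$}]
\item $\Gamma(\ba)\subseteq\NN=\{0,1,2,\dots\}$ is the semigroup generated by
the $a_i$.
\item $R=\CC[x_0,\dots,x_n]$ is graded by $\deg x_i=a_i$, and
$X=\PP(\ba)=\Proj R$.
\item $\fp\subset R$ is the ideal of the curve $(t^{a_0},\dots,t^{a_n})$.
\item $\ord f$ is the order of vanishing of $f\in R$ at $(1,\dots,1)$.
\item $\cR(\ba)=\bigoplus_{m\in\Z}\fp^{(m)}T^m$, where $\fp^{(m)}=R$ for
$m\leq0$.
\end{itemize}
\end{notation}

The ideals $\fp^{(m)}$ are homogeneous. A homogeneous $f$ has constant order
along the $\CC^*$-orbit of $(1,\dots,1)$, so $f\in\fp^{(m)}$ if and only if
$\ord f\geq m$. The ring $\cR(\ba)$ is finitely generated if and only if the
symbolic Rees algebra $\bigoplus_{m\geq0}\fp^{(m)}T^m$ is Noetherian.

Suppose $n\geq2$, and let $r$ be a common multiple of the weights. Then
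$\cO_X(r)$ is an ample line bundle. We put $H=\frac1r\cO_X(r)$, so that
$H^n=1/(a_0\cdots a_n)$. A nonzero $f\in R_d$ defines an effective $\Q$-divisor
$\frac1r\operatorname{div}(f^r)$ of class $dH$. Since $\CC^*$ acts freely on
$(\CC^*)^{n+1}$, this divisor has multiplicity $\ord f$ at $p$.

The variety $\bl_pX$ is $\Q$-factorial, and $\Pic(\bl_pX)_\Q$ has a basis given
by the pullback of $H$, still written $H$, and the exceptional divisor $E$. The
sections of $jrH-mE$ are the elements of $\fp^{(m)}$ of degree $jr$. Together
they form a Veronese subring of finite index in the domain $\cR(\ba)$. Hence by
\cite[Prop.~2.9]{HK},
\[
\bl_p\PP(\ba)\text{ is a MDS}\iff\cR(\ba)\text{ is finitely generated.}
\]

\begin{lemma}\label{redundant}
If $d\in\Gamma(\ba)$ is positive, then $\cR(\ba,d)$ is a polynomial ring in one
variable over $\cR(\ba)$. Consequently, finite generation of $\cR(\ba)$ depends
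only on $\Gamma(\ba)$, and it holds if some $a_i$ equals $1$.
\end{lemma}

\begin{proof}
Choose a monomial $x^u\in R_d$ and let $y=x_{n+1}-x^u$. Write a homogeneous
element of $R[x_{n+1}]=R[y]$ as $f=\sum f_jy^j$ with $f_j\in R$. Then
$\ord f=\min_j(j+\ord f_j)$, so $\cR(\ba,d)=\cR(\ba)[yT]$. Two tuples generating
the same semigroup can both be compared with their concatenation. Finally,
$\cR(1)=\CC[x_0,T^{-1}]$.
\end{proof}

\begin{defi}
For $n\geq2$, the \emph{nef threshold} of $\ba$ is
\[
\sigma(\ba):=\frac1{\varepsilon(H,p)}=\sup_C\frac{\mult_pC}{H\cdot C},
\]
where $C$ runs over the irreducible curves in $\PP(\ba)$ through $p$.
\end{defi}

Thus $sH-E$ is nef if and only if $s\geq\sigma(\ba)$. A nef class has
nonnegative top self-intersection, so
\begin{equation}\label{volume}
\sigma(\ba)\geq(a_0\cdots a_n)^{1/n}.
\end{equation}
The next lemma is a projection estimate of the kind used in \cite{Ito}.

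\begin{lemma}\label{adjoin}
For $n\geq 2$ and every positive integer $d$, we have
$\sigma(\ba,d)\leq\max\{\sigma(\ba),d\}$.
\end{lemma}

\begin{proof}
The projection $\psi:\PP(\ba,d)\dashrightarrow\PP(\ba)$ restricts to a
homomorphism of the open tori. Write $H,p$ for the class and the point on
$\PP(\ba,d)$, and $H',p'$ for those on $\PP(\ba)$. Let $C$ be an irreducible
curve through $p$.

Suppose $\psi$ contracts $C$. Then $C$ is the closure of the subtorus
$\{[1:\cdots:1:z]\}$, so $\mult_pC=1$. As $\gcd(a_0,\dots,a_n)=1$, this
parametrization is injective. Let $r$ be a common multiple of all the weights.
The section $x_{n+1}^{r/d}$ of $\cO(r)$ vanishes on $C$ only at $z=0$, with order
$r/d$. Hence $H\cdot C=1/d$.

Otherwise let $C'$ be the closure of $\psi(C)$, and let $e$ be the degree of the
map $\widetilde C\to\widetilde C'$ of normalizations. Counting on $\widetilde C$
the zeros of a general section of a large multiple of $H'$ gives
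$H\cdot C\geq e\,H'\cdot C'$. The number $\mult_pC$ is the degree of the divisor
cut out on $\widetilde C$ by the maximal ideal of $p$. This divisor is contained
in the pullback of the corresponding divisor on $\widetilde C'$. Therefore
\[
\mult_pC\leq e\mult_{p'}C'\leq e\,\sigma(\ba)\,H'\cdot C'
\leq\sigma(\ba)\,H\cdot C.\qedhere
\]
\end{proof}

To obstruct finite generation we follow the strategy of \cite{GK,GK17}: a
derivative at $p$ shows that a torus-fixed point lies in the stable base locus
of a nef divisor.

\begin{prop}\label{notsemiample}
Let $n\geq2$. If $d$ is a gap of $\Gamma(\ba)$ and $d\geq\sigma(\ba)$, then
$dH-E$ is nef and not semiample on $\bl_p\PP(\ba,d)$. In particular,
$\bl_p\PP(\ba,d)$ is not a MDS.
\end{prop}

\begin{proof}
The class is nef by Lemma \ref{adjoin}. Suppose it is semiample. Then for some
$m\geq1$ there is a form $f$ of degree $md$, with $\ord f\geq m$, which does not
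vanish at $[0:\cdots:0:1]$. After scaling,
\[
f=x_{n+1}^m+g_1x_{n+1}^{m-1}+\cdots+g_m,\qquad g_j\in R_{jd}.
\]
Since $d$ is a gap, $R_d=0$ and so $g_1=0$. Then
$\partial^{m-1}f/\partial x_{n+1}^{m-1}=m!\,x_{n+1}$ does not vanish at
$(1,\dots,1)$, which contradicts $\ord f\geq m$. The last assertion holds because
nef divisors on a MDS are semiample.
\end{proof}

\begin{defi}\label{obstructed}
A set $\cA$ of positive integers is \emph{obstructed up to $M$} if there are
$b\in\cA$ with $b\leq M$, and elements $a_0,\dots,a_k\in\cA$ smaller than $b$
(with $k\geq2$ and repetitions allowed), such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\gcd(a_0,\dots,a_k)=1$ and $\sigma(a_0,\dots,a_k)\leq b$,
\item $b$ is not in the semigroup generated by the smaller elements of $\cA$.
\end{enumerate}
\end{defi}

This property depends only on $\cA\cap[1,M]$.

\begin{corollary}\label{certificate}
Suppose $\cA$ is obstructed up to some $M$. If a tuple $\ba$ generates the same
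semigroup as $\cA$, then $\cR(\ba)$ is not finitely generated.
\end{corollary}

\begin{proof}
By (ii), $b$ is a minimal generator of the semigroup. Let $d\geq b$ be its
largest minimal generator. Let $\ba'$ consist of the elements $a_0,\dots,a_k$ of
Definition \ref{obstructed} and all the minimal generators other than $d$. Every
entry of $\ba'$ is smaller than $d$, so $d\notin\Gamma(\ba')$. By (i) and
repeated use of Lemma \ref{adjoin}, $\sigma(\ba')\leq d$. Now apply Proposition
\ref{notsemiample} to $(\ba',d)$, and then Lemma \ref{redundant}.
\end{proof}

\section{Interpolation on congruence classes}\label{interpolation}

Call a subset of $\Z^k$ \emph{$m$-determining} if no nonzero real polynomial of
degree at most $m$ vanishes on it. Put
\[
\Delta=\{\alpha\in\NN^k\mid\alpha_1+\cdots+\alpha_k\leq m\},\qquad D=|\Delta|.
\]
The polynomials $\binom u\alpha=\prod_i\binom{u_i}{\alpha_i}$, for
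$\alpha\in\Delta$, form a basis of the polynomials in $u$ of degree at most $m$.
Their values on $\Delta$ form a unitriangular matrix. Hence $\Delta$ and all its
translates are $m$-determining. The aim of this section is to prove the
following.

\begin{prop}\label{hash}
Let $k\geq20$ and $h\geq1$ be integers. Put
\[
m=\lfloor k/20\rfloor,\qquad s=2\lceil h^{1/k}\rceil,\qquad
\Omega=\{0,\dots,s-1\}^k+\Delta.
\]
Choose $\gamma\in(\Z/h\Z)^k$ and $\rho\in\Z/h\Z$ uniformly and independently.
Then with probability at least $1-7(3/4)^k$, the set
\[
S=\{u\in\Omega\mid\langle\gamma,u\rangle\equiv\rho\pmod h\}
\]
is $m$-determining.
\end{prop}

We prove this by estimating the variance of a Gram matrix, as one does for a
scalar in the leftover hash lemma \cite{ILL}. The estimate needs coordinates on
the space of polynomials in which no point of $\Omega$ carries too much weight.
They are provided by the following form of the radial isotropic position of
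Barthe \cite{Bar} and Forster \cite{For}. We include the proof.

\begin{lemma}\label{isotropic}
Let $(f_u)_{u\in\Omega}$ be a finite family of vectors in $\R^D$. Let $B$ be a
random subset of $\Omega$ such that $(f_u)_{u\in B}$ is always a basis, and
suppose $\beta_u:=\Prob(u\in B)>0$ for all $u$. Then for every $\eta>0$ there are
$A\in\mathrm{GL}_D(\R)$ and numbers $\lambda_u>0$ such that the vectors
$v_u=\lambda_uAf_u$ satisfy
\[
\sum_{u\in\Omega}v_uv_u^{T}=I\qquad\text{and}\qquad
|v_u|^2\leq(1+\eta)\beta_u\quad\text{for all }u.
\]
\end{lemma}

\begin{proof}
For $t\in\R^\Omega$ let $Q(t)=\sum_ue^{t_u}f_uf_u^T$, a positive definite
matrix, and let
\[
\Phi(t)=\log\det Q(t)-\sum_u\beta_ut_u.
\]
Dropping the terms of $Q(t)$ with $u\notin B$ does not increase its determinant,
so
\[
\log\det Q(t)\geq\sum_{u\in B}t_u+2\log\bigl|\det(f_u)_{u\in B}\bigr|.
\]
Taking the expectation over $B$ shows that $\Phi$ is bounded below. Hence for
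each $\kappa>0$ the function $\Phi(t)+\kappa\sqrt{1+|t|^2}$ attains a minimum,
and at such a point $|\nabla\Phi(t)|\leq\kappa$. Take
$\kappa=\eta\min_u\beta_u$, and put $v_u=e^{t_u/2}Q(t)^{-1/2}f_u$ at this point.
Then $\sum v_uv_u^T=I$, and
\[
|v_u|^2-\beta_u=e^{t_u}f_u^TQ(t)^{-1}f_u-\beta_u
=\frac{\partial\Phi}{\partial t_u}\leq\eta\beta_u.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{hash}]
For $u\in\Omega$ let $f_u=\bigl(\binom u\alpha\bigr)_{\alpha\in\Delta}\in\R^D$.
A subset of $\Omega$ is $m$-determining exactly when its vectors $f_u$ span
$\R^D$. Let $w$ be uniform in $\{0,\dots,s-1\}^k$. Lemma \ref{isotropic} applies
to $B=w+\Delta$. Here $\beta_u=D\nu(u)$, where $\nu$ is the distribution of
$w+\alpha$ for an independent uniform $\alpha\in\Delta$. Fix $\eta>0$ and let
$v_u$ be the resulting vectors. They do not depend on $\gamma$ or $\rho$.

Let $\xi_u=h$ if $u\in S$, and $\xi_u=0$ otherwise. Write $g(u,u')$ for the
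greatest common divisor of $h$ and the coordinates of $u-u'$. Then
\[
\EE\,\xi_u=1,\qquad
\EE\,\xi_u\xi_{u'}=h\cdot\Prob\bigl(\langle\gamma,u-u'\rangle\equiv0\bigr)
=g(u,u').
\]
Consider the random matrix $G=\sum_u\xi_uv_uv_u^T$. We have
$G-I=\sum_u(\xi_u-1)v_uv_u^T$. Since $g(u,u')\geq1$, the Cauchy--Schwarz
inequality gives the following bound for the Hilbert--Schmidt norm:
\begin{equation}\label{variance}
\begin{split}
\EE\,\|G-I\|^2&=\sum_{u,u'}\bigl(g(u,u')-1\bigr)\langle v_u,v_{u'}\rangle^2\\
&\leq(1+\eta)^2D^2\sum_{u,u'}\bigl(g(u,u')-1\bigr)\nu(u)\nu(u').
\end{split}
\end{equation}

We estimate the last sum. Let $\varphi$ be Euler's function. Then $g(u,u')-1$ is
the sum of $\varphi(j)$ over the divisors $j\geq2$ of $h$ with
$u\equiv u'\pmod j$. Conditioning on $\alpha$ shows that each class in
$(\Z/j\Z)^k$ has $\nu$-measure at most $(\lceil s/j\rceil/s)^k$. The ratio
$\lceil s/j\rceil/s$ equals $1/s$ for $j\geq s$, is at most $2/j$ for $j\leq s$,
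and is at most $1/2$ for all $j\geq2$ because $s$ is even. Using
$\sum_{j\mid h}\varphi(j)=h$ and $\varphi(2)+\varphi(3)+\varphi(4)=5$, we find
that the sum is at most
\[
\sum_{j\mid h,\ j\geq2}\varphi(j)\Bigl(\frac{\lceil s/j\rceil}s\Bigr)^k
\leq hs^{-k}+5\cdot2^{-k}+\sum_{j\geq5}j\Bigl(\frac2j\Bigr)^k\leq7\cdot2^{-k}.
\]
Indeed $hs^{-k}\leq2^{-k}$, and the series is at most
$2^k\int_4^\infty x^{1-k}\,dx=16\cdot2^{-k}/(k-2)$.

Next we estimate $D$. For $0<x<1$ we have
$Dx^m\leq\sum_{\alpha\in\NN^k}x^{\alpha_1+\cdots+\alpha_k}=(1-x)^{-k}$. With
$x=1/21$ this gives
\[
D\leq\Bigl(\frac{21}{20}\cdot21^{1/20}\Bigr)^k<1.223^k,
\qquad\text{so}\qquad D^2\leq(3/2)^k.
\]

Thus (\ref{variance}) is at most $7(1+\eta)^2(3/4)^k$. If $S$ is not
$m$-determining, then the vectors $v_u$ with $u\in S$ do not span $\R^D$. In
that case $G$ is singular and $\|G-I\|\geq1$. Apply Markov's inequality and let
$\eta\to0$.
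\end{proof}

\section{Nef cones of blow-ups of weighted projective spaces}\label{nef}

In this section we prove Theorem \ref{seshadri}. The first lemma is Demailly's
bound for Seshadri constants by separation of jets \cite[Thm.~5.1.17]{Laz},
stated in terms of lattice points.

\begin{lemma}\label{jets}
Let $k\geq2$, $m\geq1$ and $\gcd(a_0,\dots,a_k)=1$. Let $S\subset\NN^k$ be a
finite $m$-determining set on which $a_1u_1+\cdots+a_ku_k$ is constant modulo
$a_0$. Let $d$ be the maximum of $a_1u_1+\cdots+a_ku_k$ on $S$. Then
$\sigma(a_0,\dots,a_k)\leq d/m$.
\end{lemma}

\begin{proof}
For each $u\in S$, the product of $x^u=x_1^{u_1}\cdots x_k^{u_k}$ with a
suitable power of $x_0$ is a monomial of degree $d$. Setting $x_0=1$ gives an
\'etale map from $(\CC^*)^k$ to the torus of $\PP(a_0,\dots,a_k)$. So the
functions $z_i=x_i-1$ are analytic coordinates at $p$, and
$x^u=\sum_\alpha\binom u\alpha z^\alpha$. The matrix
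$\bigl(\binom u\alpha\bigr)_{u\in S,\,\alpha\in\Delta}$ has rank $D$. Hence
every $m$-jet at $p$ is the jet of a form of degree $d$.

Let $C$ be an irreducible curve through $p$. Choose a general linear form $l$ in
the $z_i$, and a form $f$ of degree $d$ whose $m$-jet is $l^m$. On a branch of
$C$ at $p$ of multiplicity $e$, the function $f$ vanishes to order exactly $me$.
So $f$ does not vanish identically on $C$, and $dH\cdot C\geq m\mult_pC$.
\end{proof}

\begin{prop}\label{threshold}
Let $k\geq20$ and $a_0\geq1$. There is a subset
$\mathcal E\subset(\Z/a_0\Z)^k$ of density at most $8(3/4)^k$ with the following
property. If $a_1,\dots,a_k$ are positive integers whose vector of residues is
not in $\mathcal E$, then $\gcd(a_0,\dots,a_k)=1$ and
\[
\sigma(a_0,\dots,a_k)\leq80\,\lceil a_0^{1/k}\rceil\max\{a_1,\dots,a_k\}.
\]
\end{prop}

\begin{proof}
Apply Proposition \ref{hash} with $h=a_0$. The vectors $\gamma$ for which no
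$\rho$ gives an $m$-determining set have density at most $7(3/4)^k$. The vectors
whose coordinates have a common factor with $a_0$ have density at most
$\sum_{j\geq2}j^{-k}\leq2^{1-k}\leq(3/4)^k$. Let $\mathcal E$ be the union of
these two sets.

Outside $\mathcal E$, Lemma \ref{jets} applies to some $S\subseteq\Omega$. With
$L=\max\{a_1,\dots,a_k\}$ we have $d\leq L(k(s-1)+m)$. Since $m\geq k/40$, it
follows that $d/m\leq40sL$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seshadri}]
The upper bound is (\ref{volume}). For $2\leq n<20$ we have $9n(6/7)^n>1$, so
assume $n\geq20$. Choose the $a_i$ independently and uniformly in
$\{1,\dots,N\}$. The probability that all of them exceed $\lceil N/7\rceil$ is
at most $(6/7)^n$.

Fix $i$, and condition on $a_i=h$ with $h\leq\lceil N/7\rceil$. Any other weight
lies in a given class modulo $h$ with probability at most
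\[
\frac{\lceil N/h\rceil}N\leq\frac{N+h-1}{hN}\leq\frac87\cdot\frac1h.
\]
So the residues of the other $n$ weights fall in the set $\mathcal E$ of
Proposition \ref{threshold} with probability at most
$(8/7)^n\cdot8(3/4)^n=8(6/7)^n$. Summing over $i$, we see that outside an event
of probability at most $(8n+9)(6/7)^n$ the weights have greatest common divisor
$1$ and
\begin{equation}\label{upper}
\sigma(\ba)\leq160\,N^{1+1/n}.
\end{equation}

Next, $\EE\,(N/a_i)^{1/2}\leq2$. Apply Markov's inequality to
$\prod_i(N/a_i)^{1/2}$. Outside an event of probability at most
$2^{n+1}6^{-n/2}\leq2(6/7)^n$ we get
\begin{equation}\label{lower}
(a_0\cdots a_n)^{1/n}\geq N^{1+1/n}/6.
\end{equation}
Together (\ref{upper}) and (\ref{lower}) give
$\sigma(\ba)\leq960\,(a_0\cdots a_n)^{1/n}$. The excluded events have total
probability at most $(8n+11)(6/7)^n\leq9n(6/7)^n$.
\end{proof}

\section{Random numerical semigroups}\label{random}

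We now prove Theorems \ref{main} and \ref{ER}. The smallest elements of a random
set already bound the nef threshold, by Proposition \ref{threshold}. We show
that at the scale of this threshold the semigroup still misses half of the
integers, so that a further minimal generator appears. In this section all
implied constants are absolute.

\begin{prop}\label{likely}
There is an absolute constant $c_0$ with the following property. Let
$0<q\leq1/3$ and $\ell=\log(1/q)$. Let $\cA$ contain each positive integer
independently with probability $q$. Then $\cA$ is obstructed up to $c_0\ell/q$
with probability at least $1-q\exp(c_0\ell^{2/3})$.
\end{prop}

\begin{proof}
Note that $\ell>1$. We first condition on $\min\cA=h$, where $h\leq2\ell/q$. The
integers larger than $h$ still belong to $\cA$ independently with probability
$q$. Put
\[
k=20+\lceil4\log h\rceil,\qquad L=h+h\Bigl\lceil\frac{2k}{qh}\Bigr\rceil.
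\]
Then $h$ divides $L$ and $\log h\leq2\ell$. Moreover
\begin{equation}\label{sizes}
(3/4)^k\leq\frac1{9h},\qquad h^{1/k}<2,\qquad q(L-h)\geq2k,\qquad
qL\leq2qh+2k=O(\ell).
\end{equation}

\emph{Step 1. The nef threshold.} The set $\cA\cap(h,L]$ has the same
distribution as the set of values of $J$ independent uniform integers in
$(h,L]$, where $J$ is a Poisson variable of mean
$\mu=-(L-h)\log(1-q)\geq2k$. We have
\[
\Prob(J<k)\leq2^k\,\EE\,2^{-J}=2^ke^{-\mu/2}\leq(3/4)^k.
\]
If $J\geq k$, let $a_1,\dots,a_k$ be the first $k$ of these integers. Their
residues modulo $h$ are independent and uniform. By Proposition \ref{threshold}
and (\ref{sizes}), with probability at least $1-1/h$ there are
$a_1,\dots,a_k\in\cA\cap(h,L]$ with
\begin{equation}\label{step1}
\gcd(h,a_1,\dots,a_k)=1,\qquad\sigma(h,a_1,\dots,a_k)\leq160L.
\end{equation}

\emph{Step 2. The semigroup is still sparse.} Let $\Gamma_0$ be the semigroup
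generated by $\cA\cap[1,160L]$. Put $\eta=\ell^{-1/3}$, $t=q\eta$ and
\[
Z=e^{162tL}\prod_{j\in\cA\cap(h,160L]}\frac1{1-e^{-tj}}.
\]
Expanding the product shows that at most $Z$ multisets of elements of
$\cA\cap(h,160L]$ have sum at most $162L$. Hence $\Gamma_0\cap[0,162L]$ meets at
most $Z$ classes modulo $h$.

We bound a fractional moment of $Z$. The function
$F(x)=(1-e^{-x})^{\eta-1}-1$ is positive and decreasing on $(0,\infty)$.
Substituting $y=1-e^{-x}$ and using $y^{1-\eta}\geq y$, we get
\[
\int_0^\infty F(x)\,dx=\int_0^1y^{\eta-1}\,\frac{1-y^{1-\eta}}{1-y}\,dy
\leq\frac1\eta.
\]
By independence and (\ref{sizes}),
\[
\EE\,Z^{1-\eta}\leq e^{162tL}\prod_{j\geq1}\bigl(1+qF(tj)\bigr)
\leq\exp\Bigl(162tL+\frac q{t\eta}\Bigr)=\exp\bigl(O(\ell^{2/3})\bigr).
\]
Since $h^\eta\leq\exp(2\ell^{2/3})$, Markov's inequality gives
\[
\Prob(Z>h/2)\leq(2/h)^{1-\eta}\,\EE\,Z^{1-\eta}
\leq\frac1h\exp\bigl(O(\ell^{2/3})\bigr).
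\]

\emph{Step 3. A large minimal generator.} Condition further on
$\cA\cap[1,160L]$, and suppose that $Z\leq h/2$. The interval $(160L,162L]$
contains $2L/h$ integers in each class modulo $h$. So it contains at least $L$
integers outside $\Gamma_0$. The probability that none of them belongs to $\cA$
is at most $e^{-qL}\leq e^{-2k}\leq1/h$. If one does, let $b$ be the least such.
All smaller elements of $\cA$ lie in $\Gamma_0$, so $b$ is not in the semigroup
they generate. If (\ref{step1}) holds as well, then $\cA$ is obstructed up to
$162L=O(\ell/q)$.

Finally we sum over $h$. By the three steps, the conditional probability of
failure is at most $h^{-1}\exp(O(\ell^{2/3}))$. We have
$\Prob(\min\cA=h)\leq q$ and $\Prob(\min\cA>2\ell/q)\leq e^{q-2\ell}\leq q$.
Hence the total probability of failure is at most
\[
q+q\exp\bigl(O(\ell^{2/3})\bigr)\sum_{h\leq2\ell/q}\frac1h
\;\leq\; q\exp\bigl(O(\ell^{2/3})\bigr).\qedhere
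\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ER}]
The upper bound follows from Proposition \ref{likely} and Corollary
\ref{certificate}. With probability $q$ we have $1\in\cA$, and then the symbolic
Rees algebra is Noetherian by Lemma \ref{redundant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $c\geq2$, so that $n\geq2$. Put $r=n+1$ and $q'=1-e^{-q}$. Then
$q/2\leq q'\leq q$. Some weight equals $1$ with probability
$1-(1-1/N)^r\geq q'$. By Lemma \ref{redundant}, this proves the lower bound.

For the upper bound let $M=c_0\log(1/q')/q'$. Since $1/q'\leq2N/r\leq N$, we
have $M\leq2c_0N\log N/r$. So $M\leq N/2$ as soon as $c\geq4c_0$. Let
$\mathcal B$ be the event that the set of weights is not obstructed up to $M$.
By Corollary \ref{certificate}, $\delta(n,N)\leq\Prob(\mathcal B)$.

We compare with a second model, in which the number of weights is a Poisson
variable of mean $r$. There each integer in $[1,N]$ occurs as a weight
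independently with probability $q'$. By Proposition \ref{likely}, the
probability of $\mathcal B$ in the second model is at most
$q'\exp(c_0(\log1/q')^{2/3})$.

The event $\mathcal B$ depends only on the weights in $[1,N/2]$. Given their
number $j$, these weights have the same distribution in both models. Let
$\theta=\lfloor N/2\rfloor/N$, and write
$P_\lambda(j)=e^{-\lambda}\lambda^j/j!$. The probability of the value $j$ is
$P_{r\theta}(j)$ in the second model. In the first model it is
\[
\binom rj\theta^j(1-\theta)^{r-j}
=P_{r\theta}(j)\,\frac{P_\lambda(r-j)}{P_r(r)},\qquad
\lambda=r(1-\theta)\geq r/2.
\]
Stirling's bounds give $P_r(r)\geq1/(e\sqrt r)$ and
\[
P_\lambda(r-j)\leq P_\lambda(\lfloor\lambda\rfloor)
\leq P_{\lfloor\lambda\rfloor}(\lfloor\lambda\rfloor)
\leq(2\pi\lfloor\lambda\rfloor)^{-1/2}\leq(\pi r/2)^{-1/2}.
\]
So the ratio of the two probabilities is at most $e\sqrt{2/\pi}<3$. We conclude
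that
\[
\delta(n,N)\leq3q'\exp\bigl(c_0(\log1/q')^{2/3}\bigr).
\]
As $q'\leq q$ and $\log(1/q')\leq2\log(1/q)$, the theorem follows for $c$ large
enough.
\end{proof}

\section{Comparison with earlier examples}\label{comparison}

The main theorem of \cite{He} concerns $\PP(a,b,c,d_1,\dots,d_{n-2})$ with all
$d_i\in\Gamma(a,b,c)$. It shows that the blow-up is not a MDS if
$\bl_p\PP(a,b,c)$ is not, assuming that this surface has a negative curve other
than the exceptional one and that the $d_i$ satisfy an upper bound. By Lemma
\ref{redundant} these two assumptions can be dropped, and the converse holds
too. In particular, the semigroups of those examples have three generators. The
semigroups of the weighted projective $3$-spaces in \cite{GK17} have at most
four.

The semigroups in Theorem \ref{ER} are of a different kind. Kravitz, Morales and
Schildkraut \cite{KMS} proved that, with probability tending to $1$ as $q\to0$,
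the number of minimal generators has order $\log^2(1/q)$ and the largest gap has
order $q^{-1}\log^2(1/q)$. By (\ref{step1}), the nef threshold of the smallest
generators is only $O(q^{-1}\log(1/q))$. Our proof does not use \cite{KMS}, but
this difference of scales explains why finite generation fails.

\begin{remark}
Finite generation of $\cR(\ba)$ is unaffected by extension of the ground field.
So the statements about symbolic Rees algebras hold over every field of
characteristic $0$. The characteristic is used both in Proposition
\ref{notsemiample} and in Section \ref{interpolation}.
\end{remark}

\begin{remark}
Our results leave two natural ranges open. If $n$ is fixed and $N\to\infty$,
then by (\ref{volume}) the nef thresholds of the subtuples of a typical tuple
exceed $N$, so Proposition \ref{notsemiample} does not apply. We also do not
treat semigroups counted by genus, which are much denser than those of Theorem
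\ref{ER}.

Question: \emph{Does $\limsup_{N\to\infty}\delta(n,N)$ tend to $0$ as
$n\to\infty$?}
\end{remark}

\section{Application}\label{application}

We apply Theorem \ref{seshadri} to weighted projective spaces of fixed
dimension. The standard volume estimate shows that the number of gaps is at
least a constant multiple of $n(a_0\cdots a_n)^{1/n}$. The factor $n$ is absent
from the nef threshold, so most gaps lie above it.

\begin{proof}[Proof of Corollary \ref{gaps}]
Let $\ba$ be a tuple not excluded in the proof of Theorem \ref{seshadri}, and
put $V=(a_0\cdots a_n)^{1/n}$. Then $\sigma(\ba)\leq1000V$. By (\ref{lower}) and
the assumption $N\geq100^n$, we have $N\leq0.06\,V$. Let $x=nV/3-nN$.

Consider the points $u\in\NN^n$ with $a_1u_1+\cdots+a_nu_n\leq x$. The cubes
$u+[0,1)^n$ are disjoint and lie in the simplex
$\{y\in\R_{\geq0}^n\mid a_1y_1+\cdots+a_ny_n\leq nV/3\}$. So the number of these
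points is at most
\[
\frac{(nV/3)^n}{n!\,a_1\cdots a_n}=a_0\,\frac{(n/3)^n}{n!}\leq\frac{a_0}2.
\]
Hence at least $a_0/2$ classes modulo $a_0$ contain no element of
$\Gamma(\ba)\cap[0,x]$. Each class contains at least $x/a_0-1$ integers of
$[0,x]$. The number of gaps, which is finite, is therefore at least
\[
\frac{x-a_0}2\geq\frac{nV/3-2nN}2\geq\frac{nV}{10}.
\]
At most $1000V$ gaps are smaller than $\sigma(\ba)$. For every other gap $d$,
Proposition \ref{notsemiample} shows that $\bl_p\PP(\ba,d)$ is not a MDS.
\end{proof}

\end{document}
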